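# A Littlewood–Richardson rule for Schur functions in noncommuting variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a basis of NCSym, indexed by set partitions, that projects to the Schur functions and satisfies an explicit multiplicity-free Littlewood–Richardson rule for the ordinary product. We construct a second basis with nonnegative structure constants that also refines the Rosas–Sagan Schur functions. Finally, we determine exactly which combinations of five natural properties a lift of the Schur basis can have. In particular, a positive product rule is incompatible with monomial positivity and with permutation equivariance.

## 1. Introduction

Let NCSym be the algebra of symmetric functions in noncommuting variables, with the bases $m_\pi,p_\pi,h_\pi$ of Rosas and Sagan [RS]. We work over $\mathbb R$; all constructions can be carried out over $\mathbb Q$. Let $\rho:\mathrm{NCSym}\to\mathrm{Sym}$ make the variables commute.

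The *shape* $\lambda(\pi)$ of a set partition is the integer partition formed by its block sizes. Write $\lambda!$ for the product of the factorials of the parts of $\lambda$, and $\lambda^!$ for the product of the factorials of their multiplicities. Put $H_\pi=h_\pi/\lambda(\pi)!$. The Rosas–Sagan Schur functions are denoted by $S_\lambda$, the Littlewood–Richardson coefficients by $c^\nu_{\lambda\mu}$, and the Kostka numbers by $K_{\nu\lambda}$.

A **Schur basis** is a homogeneous basis $\{b_\pi\}$ of NCSym with $\rho(b_\pi)=s_{\lambda(\pi)}$. Rosas and Sagan asked for a basis with properties analogous to those of the Schur functions. We consider five such properties.

- **(P)** Every product $b_\pi b_\sigma$ is a nonnegative combination of basis elements.
- **(K)** Every $h_\pi$ is a nonnegative combination of basis elements.
- **(R)** Every $S_\lambda$ is a nonnegative combination of basis elements.
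- **(M)** Every $b_\pi$ is a nonnegative combination of the $m_\sigma$.
- **(E)** $\delta\circ b_\pi=b_{\delta\pi}$ for every permutation $\delta$, acting on places.

### Previous results

Aliniaeifard, Li and van Willigenburg [ALW] constructed the first Schur basis $\{s^{JT}_\pi\}$ from a noncommutative Jacobi–Trudi determinant. They express a product as a sum of two skew functions, and $S_\lambda$ as a sum of $n!$ permuted Schur functions. In both formulas the summands need not be basis elements. Their basis fails (P), since expanding the determinants gives
$$s^{JT}_1s^{JT}_{1/23}=s^{JT}_{1/2/34}+s^{JT}_{12/34}+s^{JT}_{123/4}+s^{JT}_{134/2}-s^{JT}_{1/234}.$$

Cho and Jin [CJ] constructed Hall–Littlewood functions in NCSym. At $t=0$, after rescaling, these form a Schur basis with (M), (E) and (R). They observe that ordinary multiplication is not positive in their family. They prove a Littlewood–Richardson rule for a different, "star" product of two auxiliary families.

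Aliniaeifard and van Willigenburg [AW] extend raising-operator constructions to NCSym. For the smaller algebra NSym, a positive rule is due to Bessenrodt, Luoto and van Willigenburg [BLW]. To our knowledge, no Schur basis of NCSym with (P) was known.

### New results

Our first theorem strengthens the basis theorem and product rule of [ALW].

**Theorem A.** *There is a Schur basis $\{\mathbf s_\pi\}$ with the following properties.*

1. *The product $\mathbf s_\pi\mathbf s_\sigma$ is a sum of distinct basis elements, given explicitly by (4) below. Exactly $c^\nu_{\lambda(\pi)\lambda(\sigma)}$ of them have shape $\nu$.*
2. *$H_\pi=\sum_\tau K_{\tau\pi}\mathbf s_\tau$, where the $K_{\tau\pi}$ are nonnegative integers and $\sum_{\lambda(\tau)=\nu}K_{\tau\pi}=K_{\nu\lambda(\pi)}$.*
3. *$\mathbf s_\pi-s^{JT}_\pi$ is an integer combination of those $s^{JT}_\tau$ whose shapes strictly dominate $\lambda(\pi)$.*

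For example, the signed expansion above is replaced by
$$\mathbf s_1\mathbf s_{1/23}=\mathbf s_{1/2/34}+\mathbf s_{12/34}+\mathbf s_{124/3}.$$

The second theorem combines a positive product with a refinement of $S_\lambda$ by basis elements.

**Theorem B.** *There is a Schur basis $\{\mathbf t_\pi\}$ with* (P) *and* (K) *such that*
$$S_\lambda=\lambda!\,\lambda^!\sum_{\lambda(\pi)=\lambda}\mathbf t_\pi .$$
*The coefficient of $\mathbf t_\tau$ in $\mathbf t_\pi\mathbf t_\sigma$ is rational. For nonempty $\pi,\sigma$, it is positive exactly when $c^{\lambda(\tau)}_{\lambda(\pi)\lambda(\sigma)}>0$.*

The third theorem settles all combinations of the five properties.

**Theorem C.** *A subset of $\{\mathrm{P,K,R,M,E}\}$ is satisfied by some Schur basis if and only if it contains none of the pairs $\{\mathrm{P,M}\}$, $\{\mathrm{P,E}\}$, $\{\mathrm{K,M}\}$.*

Finally, no single basis can satisfy both Theorem A and Theorem B.

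**Proposition D.** *Suppose the product structure constants of a Schur basis are nonnegative integers. Then* (R) *fails, and its coproduct structure constants are not all nonnegative integers.*

## 2. Preliminaries

### Set partitions

Write $\pi|\sigma$ for the slash product, in which $\sigma$ is shifted and placed after $\pi$. We use the following facts from [RS, ALW]:
$$H_\pi H_\sigma=H_{\pi|\sigma},\qquad p_\pi p_\sigma=p_{\pi|\sigma},\qquad \rho(H_\pi)=h_{\lambda(\pi)},\qquad \rho(p_\pi)=p_{\lambda(\pi)}.$$
Place permutations act on the bases $m,p,H$ by permuting the indices.

In degree $n$, the map $\rho$ restricts to a bijection from the $\mathfrak S_n$-invariants onto $\mathrm{Sym}^n$. Let $\tilde\rho$ be its inverse. Then $\tilde\rho\rho$ is averaging over $\mathfrak S_n$, and
$$\bar S_\lambda:=\tilde\rho(s_\lambda)=S_\lambda/n!.$$

An *atom* is a nonempty set partition that is not a slash product of two nonempty ones. Every set partition factors uniquely into atoms (see [BZ]). Let $\mathbf 1_k$ be the one-block partition of $\{1,\dots,k\}$. For $g$ of shape $(\lambda_1,\dots,\lambda_l)$, put $\bar g=\mathbf 1_{\lambda_1}|\cdots|\mathbf 1_{\lambda_l}$.

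Integer partitions are ordered by dominance, and *higher terms* are terms of strictly larger shape. The union $\lambda\cup\mu$ of the parts is strictly increasing in each argument, and $s_\lambda s_\mu=s_{\lambda\cup\mu}+$ higher terms.

### Lattice words

A word in the positive integers is a *lattice word* if, for all $j$, every prefix contains at least as many letters $j$ as letters $j+1$. Its *shape* $\lambda(w)$ is the partition whose $j$th **column** has length equal to the number of letters $j$ in $w$.

Match the letters $j$ and $j+1$ of a word as left and right parentheses. The operator $e_j$ changes the rightmost unmatched $j+1$, if there is one, into $j$. We use the following standard form of the Littlewood–Richardson rule [vL, Li], together with the invariance of $c^\nu_{\lambda\mu}$ under transposing all three shapes.

- Applying the $e_j$ to a word $v$ for as long as possible gives a lattice word $\operatorname{hw}(v)$, independent of the choices made.
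- For lattice words $t,u$, the set
$$L(t,u)=\{tv:\ tv\text{ is a lattice word and }\operatorname{hw}(v)=u\}$$
contains exactly $c^\nu_{\lambda(t)\lambda(u)}$ words of shape $\nu$.

The word $tu$ belongs to $L(t,u)$, and all other members have higher shape. The sets $L(t,u)$ describe the product in the Poirier–Reutenauer algebra of tableaux [PR], which also underlies the rule in [BLW]. Both of our constructions enlarge that algebra.

Write $w_I$ for the factor of $w$ in an interval $I$ of positions.

**Lemma 1.** *Let $w,v$ be words and $t,u,z$ lattice words.*

1. *$\operatorname{hw}(\operatorname{hw}(w)_I)=\operatorname{hw}(w_I)$. If $w_I$ is a lattice word, then $\operatorname{hw}(w)_I=w_I$.*
2. *$\operatorname{hw}(vz)=\operatorname{hw}(v)z$.*
3. *Let $L(t,u,z)$ be the set of lattice words $tvv'$ with $\operatorname{hw}(v)=u$ and $\operatorname{hw}(v')=z$. Then*
$$L(t,u,z)=\bigsqcup_{w\in L(t,u)}L(w,z)=\bigsqcup_{w\in L(u,z)}L(t,w).\tag{1}$$

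*Proof.* The operator $e_j$ changes the last letter of the shortest prefix maximizing $\#(j+1)-\#j$, provided that prefix is nonempty. If this letter lies in $I$, it has the same description in $w_I$. Hence $(e_jw)_I$ is either $w_I$ or $e_j(w_I)$. This proves part 1.

A prefix of a lattice word is a lattice word. So part 1 gives $\operatorname{hw}(vv')=\operatorname{hw}(v)v''$, where $\operatorname{hw}(v'')=\operatorname{hw}(v')$, and $v''=v'$ if $v'$ is a lattice word. This proves part 2 and the second decomposition in (1). The first decomposition is immediate. ∎

By part 2, if $w\in L(t,u)$ and $t',u'$ are lattice words, then $t'wu'\in L(t't,uu')$. Consequently
$$c^\nu_{\lambda\mu}>0\ \Longrightarrow\ c^{\alpha\cup\nu\cup\beta}_{\alpha\cup\lambda,\ \mu\cup\beta}>0.\tag{2}$$

## 3. Proof of Theorem A

### Encoding set partitions

Let $\pi_{\le i}$ be the restriction of $\pi$ to $\{1,\dots,i\}$. Define $\operatorname{col}(\pi)=c_1\cdots c_n$, where $i$ is the $c_i$th smallest element of its block. This is a lattice word of shape $\lambda(\pi)$.

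If $c_i>1$, then $\pi_{\le i}$ arises by adding $i$ to a block $B$ of $\pi_{\le i-1}$ of size $c_i-1$. The *label* $r_i$ is the number of blocks of $\pi_{\le i-1}$ of that size whose maximum exceeds $\max B$. If $c_i=1$, put $r_i=0$.

The sequence of pairs $(c_i,r_i)$ is the *code* of $\pi$, and it determines $\pi$. Two properties follow directly.

- The code of $\pi|\sigma$ is the concatenation of the codes of $\pi$ and $\sigma$.
- Appending $(j,0)$ to the code of $\pi$ gives a code whenever $\operatorname{col}(\pi)j$ is a lattice word.

The *window* $I_\pi(i)$ is the interval occupied by the last atom of $\pi_{\le i}$. The factor of $\operatorname{col}(\pi)$ in a window is a lattice word.

Given any lattice word $w$ of length $n$, define $\pi^w$ to be the set partition with code $(w_i,r_i')_{i\le n}$, where
$$r_i'=\begin{cases}r_i&\text{if $w$ and $\operatorname{col}(\pi)$ agree on }I_\pi(i),\\0&\text{otherwise.}\end{cases}$$

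**Lemma 2.**

1. *The set partition $\pi^w$ exists. If $w$ and $\operatorname{col}(\pi)$ agree on $I_\pi(i)$, then $I_{\pi^w}(i)=I_\pi(i)$.*
2. *Let $w'$ be a lattice word of length $n$ that agrees with $\operatorname{col}(\pi)$ on every window of $\pi$ on which $w$ does. Then $(\pi^{w'})^w=\pi^w$.*

*Proof.* We show by induction on $i$ that the first $i$ pairs form a code. If $w$ and $\operatorname{col}(\pi)$ disagree on $I_\pi(i)$, then $r'_i=0$, which is allowed.

Suppose they agree on $I_\pi(i)=[a,i]$. For $a\le j\le i$ we have $I_\pi(j)\subseteq[a,j]$, so all labels in $[a,i]$ are retained. The first $i$ pairs therefore consist of a code of length $a-1$ followed by the code of the last atom of $\pi_{\le i}$. This is the code of a slash product with that same last atom, proving part 1.

For part 2, fix $i$. If $w'$ agrees with $\operatorname{col}(\pi)$ on $I_\pi(i)$, then $\pi^{w'}$ and $\pi$ have the same window at $i$, the same letters in that window, and the same label at $i$. Both sides therefore receive the same label. Otherwise $w$ also disagrees with $\operatorname{col}(\pi)$ on $I_\pi(i)$, and both labels are $0$. ∎

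We also have $\pi^{\operatorname{col}(\pi)}=\pi$ and $\pi^w|\sigma^{w'}=(\pi|\sigma)^{ww'}$.

### An algebra of set partitions

Let $\mathcal A$ have a basis $\{[\pi]\}$ indexed by set partitions, with product
$$[\pi][\sigma]=\sum_{w\in L(\operatorname{col}\pi,\operatorname{col}\sigma)}[(\pi|\sigma)^w].\tag{3}$$

**Lemma 3.** *This product is associative.*

*Proof.* Let $\pi,\sigma,\tau$ have column words $t,u,z$, and put $\omega=\pi|\sigma|\tau$. By (1), the terms of either bracketing are indexed by the words $w=tvv'\in L(t,u,z)$. The term indexed by $w$ is $[(\omega^{w'})^w]$, where
$$w'=tvz\ \text{ for }([\pi][\sigma])[\tau],\qquad w'=t\operatorname{hw}(vv')\ \text{ for }[\pi]([\sigma][\tau]).$$

Suppose $w$ agrees with $\operatorname{col}(\omega)=tuz$ on a window $I$ of $\omega$. This window lies within one of the three segments, so $tvz$ also agrees with $tuz$ on $I$. Moreover $w_I$ is a lattice word, so by Lemma 1(1) the same holds for $t\operatorname{hw}(vv')$.

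By Lemma 2(2), both bracketings equal $\sum_{w\in L(t,u,z)}[\omega^w]$. ∎

The unit of $\mathcal A$ is $[\emptyset]$, and $[\pi][\sigma]=[\pi|\sigma]+$ higher terms. By the Littlewood–Richardson rule, $\theta[\pi]=s_{\lambda(\pi)}$ defines an algebra homomorphism $\theta:\mathcal A\to\mathrm{Sym}$.

### The basis

For an atom $g$ of shape $\lambda=(\lambda_1,\dots,\lambda_l)$, set
$$f_g=[\mathbf 1_{\lambda_1}]\cdots[\mathbf 1_{\lambda_l}]-[\bar g]+[g].$$
This replaces the leading term $[\bar g]$ of the product by $[g]$. Thus $f_g=[g]+$ higher terms, its coefficients are nonnegative integers, and $\theta(f_g)=h_\lambda$.

If $\pi=g_1|\cdots|g_k$ is the factorization into atoms, define $K_{\tau\pi}$ by
$$f_\pi:=f_{g_1}\cdots f_{g_k}=\sum_\tau K_{\tau\pi}[\tau].$$
These coefficients are nonnegative integers, and $f_\pi=[\pi]+$ higher terms. Since $f_\pi f_\sigma=f_{\pi|\sigma}$, the map $\Phi(H_\pi)=f_\pi$ is an algebra isomorphism $\mathrm{NCSym}\to\mathcal A$. It satisfies $\theta\Phi=\rho$.

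Define $\mathbf s_\pi=\Phi^{-1}[\pi]$. This is a Schur basis, and (3) becomes
$$\boxed{\ \mathbf s_\pi\mathbf s_\sigma=\sum_{w\in L(\operatorname{col}\pi,\operatorname{col}\sigma)}\mathbf s_{(\pi|\sigma)^w}.\ }\tag{4}$$
The term indexed by $w$ has column word $w$. So the terms are distinct and have the required shapes, proving part 1 of the theorem.

By construction $H_\pi=\sum_\tau K_{\tau\pi}\mathbf s_\tau$, and applying $\rho$ gives part 2.

Both $\mathbf s_\pi$ and $s^{JT}_\pi$ equal $H_\pi$ plus an integer combination of higher $H_\tau$. For $\mathbf s_\pi$, invert the unitriangular matrix $(K_{\tau\pi})$. For $s^{JT}_\pi$, the determinant term indexed by $\varepsilon\ne\mathrm{id}$ is zero or $\pm H_\tau$, where $\tau$ has block sizes $\lambda_i-i+\varepsilon(i)$ and hence higher shape. This proves part 3. ∎

**Pieri rule.** If $\pi$ has size $n$, then $\mathbf s_\pi\mathbf s_1$ has one term in which $n+1$ is a singleton, and one term for each block size occurring in $\pi$. In the latter, $n+1$ joins the block of that size with the largest maximum. For example,
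$$\mathbf s_{13/2}\,\mathbf s_1=\mathbf s_{13/2/4}+\mathbf s_{13/24}+\mathbf s_{134/2}.$$

## 4. Proof of Theorem B

We first decompose NCSym into subspaces $V_\nu\ni\bar S_\nu$ that multiply as the Littlewood–Richardson rule permits. We then choose a basis in each subspace.

### A second product

Call a set partition *plain* if all its labels are zero, and identify it with its column word. The plain atoms are the *irreducible* lattice words, meaning the nonempty ones that are not a concatenation of two nonempty lattice words.

There is no atom of shape $(1^n)$ for $n\ge2$. For every other nonempty $\nu\vdash n$, choose an atom $g_\nu$ of shape $\nu$ as follows.

- For $\nu=(1)$, take $\mathbf 1_1$.
- If $\nu_1\ge3$ or $\nu=(2^b)$, let $\gamma$ be the transpose of $\nu$ and take the lattice word
$$1^{\gamma_2}2^{\gamma_2}1^{\gamma_1-\gamma_2}3^{\gamma_3}4^{\gamma_4}\cdots.$$
A nonempty lattice suffix must contain a $2$. It must therefore start in the first run of $1$'s and contain that whole run. So the word is irreducible.
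- If $\nu=(2^b,1^a)$ with $a,b\ge1$, call $\nu$ *exceptional*. Take any set partition of shape $\nu$ with the block $\{1,n\}$. It is an atom, and it is not plain because $r_n=a$.

For exceptional $\nu$, let $Y_\nu$ be the reducible lattice word $1^{a+1}(12)^{b-1}1$. For a lattice word $w$, define
$$\phi(w)=\begin{cases}w&\text{if $w$ is irreducible},\\ g_\nu&\text{if }w=Y_\nu,\\0&\text{otherwise.}\end{cases}$$

Let $G=\bigoplus_\nu G_\nu$ be the vector space with basis all set partitions, decomposed by shape. For nonempty plain $t,u$, put $\kappa(t,u)=\sum_{w\in L(t,u)}\phi(w)$. Put $\kappa=0$ on all other pairs of set partitions, and extend bilinearly. Define
$$\pi*\sigma=\pi|\sigma+\sum_{\pi=\pi_1|\pi_2,\ \ \sigma=\sigma_1|\sigma_2}\pi_1\,|\,\kappa(\pi_2,\sigma_1)\,|\,\sigma_2 .$$

**Lemma 4.**

1. *The product $*$ is associative.*
2. *The linear map $\theta'$ sending plain $\pi$ to $s_{\lambda(\pi)}$, and other $\pi$ to $0$, is an algebra homomorphism.*
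3. *$\pi*\sigma=\pi|\sigma+$ higher terms, and every term has a shape $\nu$ with $c^\nu_{\lambda(\pi)\lambda(\sigma)}>0$.*

*Proof.* If $\pi$ or $\sigma$ is not plain, no term of $\pi*\sigma$ is plain. For plain $t,u$, we claim that
$$\text{the plain part of }t*u\text{ is }\sum_{w\in L(t,u)}w.\tag{5}$$
Factor $w=tv\in L(t,u)$ into irreducibles. If no factor crosses the junction, then $v$ is a lattice word and $w=tu$. Otherwise, Lemma 1(2) gives a unique expression $w=t_1w'u_2$ in which $t=t_1t_2$ and $u=u_1u_2$ are factorizations into lattice words, $t_2$ and $u_1$ are nonempty, and $w'\in L(t_2,u_1)$ is irreducible. Conversely, every such word belongs to $L(t,u)$. This proves (5), so $\theta'$ is multiplicative.

Now expand $(\pi*\sigma)*\tau$ and $\pi*(\sigma*\tau)$ for nonempty $\pi,\sigma,\tau$. The values of $\kappa$ are combinations of atoms. So a second application of $\kappa$ either absorbs the output of the first entirely or leaves it untouched. The terms in which no application involves parts of all three factors are the same in both expansions. The remaining terms sum, respectively, to
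$$\sum\pi_1|\kappa(\pi_2*\sigma,\tau_1)|\tau_2\qquad\text{and}\qquad\sum\pi_1|\kappa(\pi_2,\sigma*\tau_1)|\tau_2,$$
over $\pi=\pi_1|\pi_2$ and $\tau=\tau_1|\tau_2$ with $\pi_2,\tau_1$ nonempty.

The two middle factors vanish unless $\pi_2,\sigma,\tau_1$ are all plain. In that case, (5) and (1) show that both equal $\sum_{w\in L(\pi_2,\sigma,\tau_1)}\phi(w)$. This proves parts 1 and 2.

For part 3, by (2) it suffices to show that every term of $\kappa(t,u)$ has a shape $\nu\ne\lambda(t)\cup\lambda(u)$ with $c^\nu_{\lambda(t)\lambda(u)}>0$. This is clear for the plain terms.

Suppose instead that $Y_\nu=tv\in L(t,u)$, with $\nu=(2^b,1^a)$. Let $d$ count the $1$'s of a word minus its $2$'s. There are two cases.

- $v$ is a lattice word. Then $d(t),d(u)\ge1$ and $d(t)+d(u)=a+2$.
- $v=2(12)^i1$ for some $i\ge 0$. Then $u=1(12)^i1$, $d(t)=a+2$ and $d(u)=2$.

In both cases $|d(t)-d(u)|\le a<d(t)+d(u)$. For two-column shapes, the Littlewood–Richardson rule is the Clebsch–Gordan rule. It gives $c^\nu_{\lambda(t)\lambda(u)}=1$, and the strict inequality gives $\nu\ne\lambda(t)\cup\lambda(u)$. ∎

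### Identifying $G$ with NCSym

**Lemma 5.** *Let an algebra have a basis $\{\langle\pi\rangle\}$, with unit $\langle\emptyset\rangle$ and $\langle\pi\rangle\langle\sigma\rangle=\langle\pi|\sigma\rangle+$ higher terms. For each atom $g$, let $a_g$ be a combination of basis elements of shapes $\ge\lambda(g)$. Suppose that for each $\nu$, the matrix of coefficients of $\langle g'\rangle$ in $a_g$, over atoms $g,g'$ of shape $\nu$, is invertible.*

*Then the $a_g$ generate the algebra freely. For every $\nu$, the products $a_{g_1}\cdots a_{g_k}$ with $\lambda(g_1|\cdots|g_k)\ge\nu$ span the same space as the $\langle\pi\rangle$ with $\lambda(\pi)\ge\nu$.*

*Proof.* Order set partitions first by shape and then by their number of atoms. The matrix expressing the products in the given basis is block triangular. Its diagonal blocks are direct sums of tensor products of the given invertible matrices. ∎

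Write the $n$th $*$-power of $\mathbf 1_1$ as $\sum_{\nu\vdash n}Z_\nu$, with $Z_\nu\in G_\nu$. By (5), its plain part is the sum of all lattice words of length $n$. Hence $\theta'(Z_\nu)=f^\nu s_\nu$, where $f^\nu$ counts the standard tableaux of shape $\nu$.

The coefficient of $g_\nu$ in $Z_\nu$ is positive. This is clear if $g_\nu$ is plain. If $\nu$ is exceptional, write $Y_\nu=t1$. Then $g_\nu$ occurs in $t*\mathbf 1_1$, and there is no cancellation because the structure constants of $*$ are nonnegative.

For each atom $g$ of shape $\nu$, define $a_g\in G$ and $a'_g\in\mathrm{NCSym}$ by
$$\begin{array}{lll}
a_g=Z_\nu,& a'_g=f^\nu\bar S_\nu&\text{if }g=g_\nu,\\[2pt]
a_g=g,& a'_g=H_g-H_{\bar g}+\epsilon_g\bar S_\nu&\text{if }g\ne g_\nu.
\end{array}$$
Here $\epsilon_g$ is $1$ if $g$ is plain and $0$ otherwise.

Lemma 5 applies to the $a_g$. It also applies to the $a'_g$, with the basis $H_\pi$. Indeed, $\bar S_\nu$ is the average of the $H_\pi$ of shape $\nu$ plus higher terms. Moreover, if $g\ne g_\nu$, then $\nu$ has at least two parts, so $\bar g$ is not an atom.

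Thus $a_g\mapsto a'_g$ defines an algebra isomorphism $\Psi:G\to\mathrm{NCSym}$. Checking on generators gives $\rho\Psi=\theta'$. Put $V_\nu=\Psi(G_\nu)$. Then $\rho(V_\nu)=\mathbb Rs_\nu$, and
$$V_\lambda V_\mu\subseteq\bigoplus_{c^\nu_{\lambda\mu}>0}V_\nu,\qquad H_\pi\in\bigoplus_{\nu\ge\lambda(\pi)}V_\nu.\tag{6}$$

Furthermore $\bar S_\nu\in V_\nu$ for every $\nu$. This holds by construction except when $\nu=(1^n)$ with $n\ge 2$. That case follows from
$$\sum_{\nu\vdash n}\Psi(Z_\nu)=m_1^n=\sum_{\nu\vdash n}f^\nu\bar S_\nu.$$

### Choosing the basis

For $\nu\vdash n$, the dimension of $V_\nu$ is $N_\nu=n!/(\nu!\,\nu^!)$. Choose rational vectors $k_\pi$, indexed by the set partitions of shape $\nu$, that span $V_\nu\cap\ker\rho$ and sum to zero. For a positive integer $M_n$, put
$$\mathbf t_\pi=\bar S_\nu+M_nk_\pi .$$
These vectors form a basis of $V_\nu$, project to $s_\nu$, and sum to $N_\nu\bar S_\nu$. This gives the stated formula for $S_\nu$.

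Let $f\in V_\nu$ have $\rho(f)=cs_\nu$ with $c>0$. Write $f=c\bar S_\nu+\sum\xi_\pi k_\pi$ with $\sum\xi_\pi=0$. Then
$$f=\sum_\pi\Big(\frac c{N_\nu}+\frac{\xi_\pi}{M_n}\Big)\mathbf t_\pi,$$
and all coefficients are positive once $M_n$ is large enough.

Choose $M_1,M_2,\dots$ successively. In degree $n$, consider the finitely many $H_\pi$, together with the finitely many products of two already chosen basis elements of positive degree. By (6), the $V_\nu$-component of each vanishes if the corresponding Kostka or Littlewood–Richardson number is zero. Otherwise the component projects to a positive multiple of $s_\nu$. Take $M_n$ large enough for all these components. ∎

## 5. Proof of Theorem C

### Existence

A set containing none of the three forbidden pairs is contained in $\{\mathrm{P,K,R}\}$, $\{\mathrm{M,E,R}\}$ or $\{\mathrm{K,E,R}\}$. Theorem B realizes the first, and the basis of Cho and Jin [CJ] realizes the second. For the third, take
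$$b_\pi=H_\pi-\sum_{\nu>\lambda(\pi)}K_{\nu\lambda(\pi)}\bar S_\nu.$$
By triangularity this is a Schur basis, and it has (E). The average of its elements of shape $\nu$ is $\bar S_\nu$, which gives (R). The displayed formula then gives (K).

### Setup for the obstructions

Let $\{b_\pi\}$ be any Schur basis, and now let $V_\lambda$ be the span of its elements of shape $\lambda$. Call a nonnegative combination of basis elements *positive*. If $f$ is positive and $s_\lambda$ does not occur in $\rho(f)$, then the $V_\lambda$-component of $f$ is zero.

It follows that (P) implies the first inclusion in (6). Likewise (K) implies the second, and so by counting dimensions
$$\bigoplus_{\nu\ge\lambda}V_\nu=\operatorname{span}\{H_\pi:\lambda(\pi)\ge\lambda\}.\tag{7}$$
Property (M) implies
$$V_\lambda\subseteq\operatorname{span}\{m_\pi:\lambda(\pi)\le\lambda\}.\tag{8}$$

Below, $x,y$ are two noncommuting variables, and $f(w)$ is the coefficient in $f$ of a word $w$ in $x,y$. A *run* is a maximal constant factor of a word.

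### (P) and (M) are incompatible

Assume both. Since $\rho$ is injective in degrees at most $2$, we have $b_1=m_1$ and $b_{1/2}=\frac12m_{1/2}$.

**Step 1: the shape $(n-1,1)$.** In degree $n\ge3$, put $\ell_i(f)=f(x^{i-1}yx^{n-i})$ and $\ell=(\ell_1,\dots,\ell_n)$. By (8) and a dimension count, $\bigoplus_{\lambda\ne(n)}V_\lambda$ is spanned by the $m_\pi$ with $\pi\ne\mathbf 1_n$. The map $\ell$ sends this space onto $\mathbb R^n$ and kills $V_\lambda$ for $\lambda<(n-1,1)$. So $\ell$ restricts to an isomorphism $V_{(n-1,1)}\to\mathbb R^n$.

Let $q_1,\dots,q_n\in V_{(n-1,1)}$ correspond to the unit vectors. If $f$ is positive and has no $V_{(n)}$-component, then its $V_{(n-1,1)}$-component is $\sum_i\ell_i(f)q_i$. By (M),
$$0\le\sum_i\ell_i(f)q_i(w)\le f(w).$$
Taking $f=b_1^{i-1}b_{1/2}b_1^{n-i-1}$ gives
$$q_i(w)+q_{i+1}(w)\ge0,\quad\text{with equality if }w_i=w_{i+1}.\tag{9}$$

Next take $f=b_1^{i-1}b_\pi b_1^{n-i-2}$ for the three $\pi$ of shape $(2,1)$. Each such $f$ vanishes on words with $w_i=w_{i+1}=w_{i+2}$. The three vectors $\ell(f)$ are independent and supported on $\{i,i+1,i+2\}$. Therefore
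$$q_j(w)=0\quad\text{whenever $j$ lies in a run of $w$ of length at least }3.\tag{10}$$

**Step 2: the one-row functions.** For a word $w$ of length $n$, put $\eta(w)=b_{\mathbf 1_n}(w)\ge0$. The function $\eta$ is invariant under exchanging $x$ and $y$. Since $\rho(b_{\mathbf 1_n})=h_n$, its values on the distinct rearrangements of any word sum to $1$. In particular $\eta(x^n)=1$ and $\eta(xy)=\frac12$.

The element $F=b_{\mathbf 1_{n-1}}b_1-b_{\mathbf 1_n}$ is positive and lies in $V_{(n-1,1)}$. Thus
$$0\le\eta(w_1\cdots w_{n-1})-\eta(w)=\sum_i\ell_i(F)q_i(w).\tag{11}$$
Left multiplication gives the analogous statement for deleting the first letter. In particular, $\eta(w)\le\eta(w')$ whenever $w'$ is a factor of $w$. Hence
$$\ell_n(F)=1-\eta(x^{n-1}y)\ \ge\ \tfrac12\ \ge\ \eta(x^{n-2}y)\ \ge\ \ell_{n-1}(F).$$

*Claim: if $u$ ends in $x$ and all its runs have length at least $3$, then $\eta(uy^k)$ is independent of $k\ge1$.*

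Apply (11) to $w=uy^k$. For $k\ge3$, the right side vanishes by (10). For $k=2$, (9) and (10) give $q_i(w)=0$ for $i\le n-2$ and $q_{n-1}(w)=-q_n(w)\ge0$. The right side is then $(\ell_{n-1}(F)-\ell_n(F))q_{n-1}(w)\le0$, so it again vanishes. This proves the claim. It holds equally with the letters exchanged, or with left and right exchanged.

**Step 3: the contradiction.** Put $\alpha=\eta(x^3y^3)$. By the claim, $\eta(x^jy^k)=\alpha$ whenever $j,k\ge1$ and $\max(j,k)\ge3$.

Also $\eta(x^jy^3x^k)=\eta(x^3y^3x)$ for all $j,k\ge3$. Arbitrarily many of these words are rearrangements of one another, so $\eta(x^3y^3x)=0$.

Let $w=x^3y^3x$. By (10), $q_i(w)=0$ for $i\le6$. The product $b_{\mathbf 1_5}b_{1/2}$ equals $\frac12(q_6+q_7)$ plus an element of $V_{(5,1,1)}$, and the latter vanishes on two-letter words by (8). Evaluating at $w$ gives $q_7(w)=\eta(x^3y^2)=\alpha$.

Now (11) reads $\alpha-0=(1-\alpha)\alpha$, so $\alpha=0$. Every rearrangement of $x^5y$ contains $x^3y$ or $yx^3$, so $\eta$ vanishes on all of them. But these values sum to $1$, a contradiction.

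### A test in degree six

Let $U$ be the span of the $H_\pi$ of shapes $(6)$, $(5,1)$ and $(4,2)$. In terms of Specht modules,
$$U\cong 3S^{(6)}\oplus2S^{(5,1)}\oplus S^{(4,2)}.$$
The operator $\Omega=(1-(3\,5))(1-(4\,6))$ kills the permutation module $S^{(6)}\oplus S^{(5,1)}$. The $\mathfrak S_4\times\mathfrak S_2$-invariants of $S^{(4,2)}$ form a line. Consequently:

> **(T)** If $X_1,X_2$ are $\mathfrak S_4\times\mathfrak S_2$-invariant vectors in a quotient module of $U$, then $\Omega X_1$ and $\Omega X_2$ are linearly dependent.

For a polynomial $X$ in $x,y$ and a word $u$ of length two, we have
$$(\Omega X)(u\,xxyy)=X(u\,xxyy)-X(u\,yxxy)-X(u\,xyyx)+X(u\,yyxx).\tag{12}$$
If (K) holds, then (7) gives
$$H_{1234}\cdot\mathrm{NCSym}^2\subseteq U+V_{(4,1,1)}.\tag{13}$$

### (K) and (M) are incompatible

Assume both, and set all variables other than $x,y$ to zero. This map commutes with place permutations, and it kills $V_{(4,1,1)}$ by (8). By (13), the test (T) applies to the images $X_1,X_2$ of $H_{1234}m_{12}$ and $H_{1234}m_{1/2}$.

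The coefficient in $H_{1234}$ of a word with $k$ letters $y$ is $1/\binom4k$. Evaluating (12) at $u=xx$ and $u=xy$ gives
$$\big(\tfrac76,\tfrac12\big)\ \text{ for }X_1,\qquad\big(-\tfrac12,-\tfrac13\big)\ \text{ for }X_2.$$
These vectors are independent, contradicting (T).

### (P) and (E) are incompatible

Assume both. Averaging gives $\bar S_\lambda\in V_\lambda$, and in particular $b_{\mathbf 1_n}=H_{\mathbf 1_n}$. Every $H_\pi$ is a permuted product of these elements, so (K) holds. Let $J$ be the sum of the $V_\lambda$ over shapes with at least three rows. It is a two-sided ideal, stable under place permutations.

We have
$$p_{1/2/3/4}-p_{12/34}=2(b_{12}b_{1/2}+b_{1/2}b_{12})\in V_{(3,1)}+V_{(2,1,1)}.$$
Hence $p_{12/34}-p_{13/24}$ lies in the same space. It generates a copy of $S^{(2,2)}$. By (7), this module does not occur in $V_{(4)}+V_{(3,1)}$. Therefore
$$p_{12/34}-p_{13/24}\in J.\tag{14}$$

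Let $T\subseteq\mathbb R\langle x,y\rangle$ be spanned by the words with an even number of $y$'s. Define $\beta:T\to\mathrm{NCSym}/J$ by $\beta(w)=p_\pi+J$, where $\pi$ has singletons at the positions of $x$ and pairs up the positions of $y$. Any two pairings are related by successive exchanges between two pairs. So (14) shows that $\beta$ is well defined. It is an algebra homomorphism commuting with place permutations.

Modulo Schur functions with at least three rows, every $h_n$ is a polynomial in $p_1,p_2$. Applying $\tilde\rho$ shows that $H_{\mathbf 1_n}+J$ lies in the image of $\beta$. Hence $\beta$ is surjective. In degree six both spaces have dimension $32$, so $\beta$ is an isomorphism there.

In two commuting variables,
$$h_4=-\tfrac14p_1^4+p_1^2p_2+\tfrac14p_2^2.$$
Thus $H_{1234}+J=\beta(Q)$, where $Q$ has coefficients $-\frac14,\frac16,\frac14$ on the words of length four with $0,2,4$ letters $y$, respectively.

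By (13), the test (T) applies to $X_1=Q\,xx$ and $X_2=Q\,yy$. Evaluating (12) at $u=xx$ and $u=yy$ gives
$$\big(\tfrac16,\tfrac14\big)\ \text{ for }X_1,\qquad\big(-\tfrac14,\tfrac16\big)\ \text{ for }X_2.$$
These vectors are independent, a contradiction. This completes the proof of Theorem C. ∎

## 6. Proof of Proposition D

Suppose the product structure constants are nonnegative integers. Applying $\rho$ shows that there are basis elements $B_1,\dots,B_4$ of shape $(2,1)$ with
$$\begin{aligned}
b_{12}b_1&=b_{123}+B_1,& b_{1/2}b_1&=B_2+b_{1/2/3},\\
b_1b_{12}&=b_{123}+B_3,& b_1b_{1/2}&=B_4+b_{1/2/3}.
\end{aligned}$$
Computing $b_1^3$ in two ways gives $B_1+B_2=B_3+B_4$. Since $H_{12/3}\ne H_{1/23}$, we have $B_1\ne B_3$. Hence $B_1=B_4$ and $B_2=B_3\neq B_1$. It follows that
$$b_{123}-b_{1/2/3}=b_{12}b_1-b_1b_{1/2}=\tfrac12(p_{12/3}+p_{1/23}),$$
which is not $\mathfrak S_3$-invariant. Property (R) would force $b_{123}=\bar S_{(3)}$ and $b_{1/2/3}=\bar S_{(1,1,1)}$, both of which are invariant. So (R) fails.

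The coproduct $\Delta$ of NCSym is cocommutative, $b_1$ is primitive, and $\rho$ is a Hopf morphism [BRRZ]. The coefficient of $B_1\otimes B_2$ in $\Delta(b_1^6)$ is therefore $\binom63=20$.

Suppose the coproduct structure constants were nonnegative integers. For $\tau$ of shape $\nu\vdash6$, the terms $B_1\otimes B_2$ and $B_2\otimes B_1$ have equal coefficients in $\Delta b_\tau$. Their sum is at most $c^\nu_{(2,1),(2,1)}$, which is $2$ for $\nu=(3,2,1)$ and at most $1$ otherwise. So the coefficient of $B_1\otimes B_2$ is at most $1$ for that shape, and zero for all others.

In $b_1^6$, the coefficients of the basis elements of shape $(3,2,1)$ sum to $f^{(3,2,1)}=16$. This gives $20\le16$, a contradiction. ∎

We do not know whether a Schur basis can have nonnegative *real* structure constants for both the product and the coproduct.
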